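\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\finf}{\mathbb F_\infty}
\newcommand{\ol}{\mathcal O_L}
\newcommand{\os}{\mathcal O_S}
\newcommand{\kinf}{K_{k,\infty}}
\newcommand{\linf}{L_{k,\infty}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\lie}{Lie}
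\DeclareMathOperator{\fitt}{Fitt}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{Res}

\title{A class formula for Anderson modules with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An Anderson module in several variables need not have an integral model.
We prove a class formula with no integrality hypothesis, for every coefficient ring and every field of constants.
The poles enter the regulator through a limit in the style of N\'eron and Tate.
This gives a class formula for Pellarin's $L$-values with arbitrary integer exponents.
\end{abstract}

\section{Introduction}

Let $\theta,t_1,\dots,t_s$ be indeterminates over a finite field $\fq$ of characteristic $p$, and put $k_s:=\fq(t_1,\dots,t_s)$.
Given integers $n\geq1$ and $m_1,\dots,m_s$, we can sum over the monic polynomials of $\fq[\theta]$ to form
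\begin{equation}\label{eqn-pellarin}
L(\chi_{t_1}^{m_1}\cdots\chi_{t_s}^{m_s},n):=\sum_{a\ \mathrm{monic}}\frac{a(t_1)^{m_1}\cdots a(t_s)^{m_s}}{a(\theta)^n}\in k_s((\theta^{-1})).
\end{equation}
This is a Carlitz zeta value if $s=0$, and one of the values of Pellarin \cite{Pel12} if all the $m_i$ are non-negative.
Its Euler factors are ratios of Fitting ideals attached to an $n$-dimensional Anderson module $E_\alpha$, where $\alpha=\prod_i(t_i-\theta)^{m_i}$.
For $n=1$, this module is given by $\theta\mapsto\theta+\alpha\tau$, with $\tau$ the $k_s$-linear Frobenius.

For a Drinfeld $\fq[\theta]$-module over the ring of integers $\ol$ of a function field $L$, Taelman \cite{Tae12} expressed the corresponding Euler product as a regulator times the Fitting ideal of a class module.
Fang \cite{Fan15} extended this \emph{class formula} to all dimensions.
Demeslay \cite{Dem22} proved it for Anderson modules over $k_s\otimes_{\fq}\ol$, which covers \eqref{eqn-pellarin} when no $m_i$ is negative.

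Since then, $\fq[\theta]$ has been replaced by the ring $A$ of functions regular away from a point of a curve.
After work of Debry \cite{Deb16} and Mornev \cite{Mor18}, Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT22} treated the admissible Anderson $A$-modules over $\ol$.
Caruso, Gazda and Lucas \cite{CGL26} recently removed the admissibility assumption.
There are also equivariant formulas \cite{FGHP22,FMM23} and a $P$-adic formula \cite{Luc25}.

All these results concern modules with integral coefficients.
In the absence of variables this costs nothing, since denominators can be cleared by a change of coordinates.
With variables it is a real restriction.
The pole of $\theta+(t-\theta)^{-1}\tau$ lies at a point which is not periodic under Frobenius, and a change of coordinates can move it along its orbit but cannot remove it.
In fact, as soon as some $m_i$ is negative, the series \eqref{eqn-pellarin} is transcendental over the field generated by all the $L$-values to which Demeslay's theorem applies (proposition \ref{prop-transc}).

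In this paper, we remove the integrality hypothesis.
Let $A$ be arbitrary, let $k$ be any field containing $\fq$, and let $E$ be any Anderson module over the total ring of fractions of $k\otimes_{\fq}\ol$.
We show that $E$ has a \emph{model} $M$, in a sense which allows poles.
The points of $M$ generate an $A$-module $\cM$ whose polar parts form a finitely generated module $D$.
The module of units $U=\exp_E^{-1}(\cM)$ is then too large to be a lattice in the Lie algebra.
It becomes a lattice once we also record the \emph{canonical polar part}
\[ \lambda(f)=\lim_{N\to\infty}\theta^{-N}\otimes\pol(\phi_{\theta^N}f) \]
of $f=\exp_E(u)$, much as $S$-units become a lattice once their valuations are recorded.
Our main result (theorem \ref{thm-cnf}) states that the Euler product of $E$ converges and that
\[ L(E/M)\cdot A_k=[\lie(E)(M)\oplus D:U]_{A_k}\,[H]_{A_k}, \]
where $A_k=k\otimes_{\fq}A$ and $H$ is the class module.
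Demeslay's theorem is the case $A=\fq[\theta]$, $k=k_s$, $D=0$.
For $k=\fq$ we always have $D=0$, and the result is contained in \cite{CGL26}, which also allows non-split forms of $\mathbb G_a^n$.

As an application, we obtain a class formula for \eqref{eqn-pellarin} for all $(m_1,\dots,m_s)\in\mathbb Z^s$.
The regulator has size $n+\#\{i\mid m_i<0\}$, and no model gives a smaller one (theorem \ref{thm-pellarin}).
In a range of cases we compute it explicitly (theorem \ref{thm-explicit}).
For instance, with $t_0=\theta$,
\[ \sum_{a\ \mathrm{monic}}\frac1{a(t_0)\cdots a(t_s)}=\frac{\det(\ell_j(t_i))_{0\leq i,j\leq s}}{\prod_{i<j}(t_j-t_i)},
\qquad \ell_j(Y)=\sum_{d\geq0}\frac{Y^{jq^d}}{\prod_{e=1}^d\prod_{i=0}^s(t_i-Y^{q^e})}. \]
The row $i=0$ comes from logarithms and the other rows are canonical polar parts.

The proof follows Taelman's plan: a trace formula, obtained by the commutator argument of \cite{And00,Tae12}, and then a comparison of co-volumes.
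Both steps have to be redone, because $E$ no longer acts on the space used by Taelman, and on its replacement the operators are not locally contracting.
We use determinants of finite rank perturbations, in the spirit of Tate \cite{Tat68}.
The polar part of the regulator is akin to the regulators of shtukas introduced by V.~Lafforgue \cite{Laf09}.
To pass from $\fq[\theta]$ to $A$, we use the $z$-deformation of Angl\`es and Tavares Ribeiro \cite{AT17} and compare norms to polynomial subrings, an idea which goes back to \cite{Deb16,ANT22}.

\section{Anderson modules and class formula}

\subsection{Lattices}

From now on, $K$ is a global function field with field of constants $\fq$, and $A$ is the ring of its elements which are regular away from a fixed place $\infty$.
We write $K_\infty=\finf((\pi))$ for the completion, and we fix generators $a_1,\dots,a_m$ of the $\fq$-algebra $A$.
Unadorned tensor products are over $\fq$.

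Let $k\supseteq\fq$ be a field, with the trivial absolute value.
Let $\Lambda$ be $k$ or $k[z]$; the second case is needed only in sections \ref{sec-rigid} and \ref{sec-end}.
For a module $\Gamma$ over $A_\Lambda:=\Lambda\otimes A$, we put
\[ \Gamma_\infty:=K_{\Lambda,\infty}\otimes_{A_\Lambda}\Gamma,\qquad\text{where}\quad K_{\Lambda,\infty}:=(\Lambda\otimes\finf)((\pi)). \]
The ring $A_k$ is a Dedekind domain, $\kinf$ is a finite product of fields, and $K_{k[z],\infty}$ is the Tate algebra $\kinf\langle z\rangle$.
If $\Gamma$ is finitely generated, then $\Gamma_\infty$ is a Banach space over $K_\infty$.
A \emph{$1$-unit} is an element of $1+\pi(k\otimes\finf)[[\pi]]$.
Two $1$-units which generate the same $A_k$-module are equal, since their ratio is a function without poles.

If $\Gamma$ is a finitely generated $A_k$-module of rank $r$, its determinant in the sense of \cite{KM76} is
\[ \det\Gamma=\fitt(\Gamma_{\mathrm{tors}})^{-1}\cdot\textstyle\bigwedge^r(\Gamma/\Gamma_{\mathrm{tors}})\subseteq\bigwedge^r\Gamma_\infty. \]
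Given two such modules and an isomorphism $\Gamma_{2,\infty}\simeq\Gamma_{1,\infty}$, the \emph{index} $[\Gamma_1:\Gamma_2]_{A_k}$ is the invertible $A_k$-submodule $I$ of $\kinf$ such that the isomorphism carries $\det\Gamma_2$ to $I\det\Gamma_1$.
It is multiplicative in short exact sequences.
If $H$ has finite dimension over $k$, then $[H]_{A_k}:=[H:0]_{A_k}$ is the Fitting ideal of $H$.

For a non-constant $\theta\in A$, the ring $A_k$ is finite and free over $k[\theta]$, and $\kinf=k((\theta^{-1}))\otimes_{k[\theta]}A_k$.
Let $\Nm_\theta$ be the norm from $\kinf$ to $k((\theta^{-1}))$.
We identify an index over $k[\theta]$ with its monic generator.
By transitivity of determinants, if a $1$-unit $\xi$ generates $[\Gamma_1:\Gamma_2]_{A_k}$, then
\begin{equation}\label{eqn-norm}
\Nm_\theta(\xi)=[\Gamma_1:\Gamma_2]_{k[\theta]}.
\end{equation}

We need lattices in modules which are not vector spaces over $K_\infty$.

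\begin{defi}
Let $G$ be an $A_\Lambda$-module, and let $C_0$ be a $\Lambda$-submodule such that $(C_0+aC_0)/C_0$ is finitely generated over $\Lambda$ for all $a\in A$.
An $A_\Lambda$-submodule $\Gamma$ is a \emph{lattice} of $(G,C_0)$ if $\Gamma\cap C_0=0$ and $G/(\Gamma+C_0)$ is free of finite rank over $\Lambda$.
\end{defi}

In that case we can write $G=\Gamma\oplus C$ as a $\Lambda$-module, with $C\supseteq C_0$.
Let $\pr\colon G\to\Gamma$ be the projection.

\begin{lem}\label{lem-lattice}
Let $\Gamma$ be a lattice of $(G,C_0)$ which is finitely generated over $A_\Lambda$.
\begin{enumerate}
\item There is a unique $A_\Lambda$-linear map $\lambda_\Gamma\colon G\to\Gamma_\infty$ which extends $\Gamma\to\Gamma_\infty$ and is bounded on $C_0$. For every non-constant $\theta\in A$, we have $\lambda_\Gamma(g)=\lim_N\theta^{-N}\otimes\pr(\theta^Ng)$.
\item Any other lattice $\Gamma'$ is finitely generated, and $\lambda_\Gamma$ induces an isomorphism $\Gamma'_\infty\simeq\Gamma_\infty$.
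\end{enumerate}
\end{lem}
\begin{proof}
For $c\in C$, write $\theta c=\delta c+\vartheta c$ with $\delta c\in\Gamma$ and $\vartheta c\in C$.
The $\Lambda$-module $\delta(C)$ is finitely generated.
So the limit exists, and for $y\in\Gamma$, $c\in C$ it is given by
\begin{equation}\label{eqn-lambda}
\lambda_\Gamma(y+c)=1\otimes y+\sum_{N\geq0}\theta^{-N-1}\otimes\delta\vartheta^Nc.
\end{equation}
This map is $\Lambda[\theta]$-linear and bounded on $C$.
Now consider a $\Lambda[\theta]$-linear map from $G$ to a finitely generated $K_{\Lambda,\infty}$-module, which kills a lattice and is bounded on $C_0$.
Its image is bounded and stable under $\theta$, hence zero.
This proves uniqueness.
Applied to $g\mapsto\lambda_\Gamma(ag)-a\lambda_\Gamma(g)$, it also proves $A$-linearity.

For the second point, note that $G$ is generated over $\Lambda[\theta]$ by $C_0$ and a finite set $Y$.
Write $G=\Gamma'\oplus C'$, with maps $\pr'$ and $\delta'$ as above.
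Let $\Gamma''$ be the $\Lambda[\theta]$-span of $\pr'(Y)$ and $\delta'(C')$.
Then $\Gamma''\oplus C'$ is stable under $\theta$ and contains $C_0$ and $Y$.
Hence $\Gamma'=\Gamma''$ is finitely generated.
If $\rho\colon\Gamma'_\infty\to\Gamma_\infty$ is induced by $\lambda_\Gamma$, then $\rho\lambda_{\Gamma'}-\lambda_\Gamma$ kills $\Gamma'$ and is bounded on $C_0$, so it vanishes.
Together with the symmetric statement, this shows that $\lambda_{\Gamma'}$ induces an inverse of $\rho$.
\end{proof}

\subsection{Anderson modules and exponential map}

Let $L$ be a finite extension of $K$ and $\ol$ the integral closure of $A$ in $L$.
The ring $R:=k\otimes\ol$ is a finite product of Dedekind domains; let $L_k$ be its total ring of fractions.
For a place $\nu$ of $L$ with completion $\mathbb F_\nu((\pi_\nu))$, we put $L_{k,\nu}:=(k\otimes\mathbb F_\nu)((\pi_\nu))$, with the $\nu$-adic norm.
We put $\linf:=\prod_{\nu\mid\infty}L_{k,\nu}$, and we give products the maximum norm.
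The $q$-power map of $L$ extends to a $k$-linear endomorphism $\tau$ of all these rings, and $\|\tau y\|=\|y\|^q$.

\begin{defi}
An \emph{Anderson module} $E$ of dimension $n$ over $L_k$ is a morphism of $k$-algebras $\phi\colon A_k\to M_n(L_k)\{\tau\}$ such that, for all $a\in A$, the constant term $\partial_a$ of $\phi_a$ differs from $aI_n$ by a nilpotent matrix.
\end{defi}

When $\phi$ and $\partial$ act on a space $B$ of column vectors, we write $E(B)$ and $\lie(E)(B)$ for the two resulting $A_k$-modules.
The next lemma is due to Anderson \cite{And86} in the classical case.

\begin{lem}
There is a unique series $\exp_E=\sum_{j\geq0}e_j\tau^j$ over $M_n(L_k)$ with $e_0=I_n$ and $\exp_E\partial_a=\phi_a\exp_E$ for all $a$.
In $M_n(\linf)$, we have $\|e_j\|^{1/q^j}\to0$.
\end{lem}
\begin{proof}
Let $\theta$ be the $q^n$-th power of a non-constant element of $A$, so that $\partial_\theta=\theta I_n$.
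Write $\phi_\theta=\theta+\sum_{i=1}^rB_i\tau^i$.
The equation for $\theta$ reads $(\theta^{q^j}-\theta)e_j=\sum_iB_i\tau^i(e_{j-i})$.
It has a unique solution for each value of $e_0$.
The series $\phi_a\exp_E-\exp_E\partial_a$ is a solution with constant term zero, so it vanishes.
Finally, at each place above $\infty$, the numbers $c_j=\|e_j\|^{1/q^j}$ satisfy $c_j\leq|\theta|^{-1}b^{1/q^j}\max_{1\leq i\leq r}c_{j-i}$ for some constant $b$.
Hence they tend to $0$.
\end{proof}

So $\exp_E$ defines an $A_k$-linear map $\lie(E)(\linf)\to E(\linf)$.
If $\|e_j\|\epsilon^{q^j-1}\leq1/2$ for all $j\geq1$, it maps the ball of radius $\epsilon$ isometrically onto itself.

An \emph{$R$-lattice} is a finitely generated $R$-submodule $M$ of $L_k^n$ which spans it over $L_k$.
It is discrete in $\linf^n$, and open subspaces of $\linf^n/M$ have finite co-dimension, by the finiteness of coherent cohomology on a projective curve.
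If $M$ is stable under $\partial$, restriction to $k[\theta]$ with $\theta$ as in the above proof shows that $\lie(E)(M)$ is finitely generated and that $\lie(E)(M)_\infty=\lie(E)(\linf)$.

\subsection{Models}

A \emph{point} is a maximal ideal $x$ of $R$.
We write $R_x$, $L_x$ and $M_x$ for the completions at $x$ of $R$, $L_k$ and an $R$-lattice $M$.
The map $\tau$ is injective on $R$ and its image contains all $q$-th powers.
Hence $\sigma x:=\tau^{-1}(x)$ defines a permutation of the points, and $\tau$ extends to continuous maps $L_{\sigma x}\to L_x$.

A point $x$ is \emph{constant} if $x\cap\ol\neq0$, and \emph{moving} otherwise.
Both kinds are preserved by $\sigma$, and a moving point has an infinite orbit.
Indeed, if $\sigma^dx=x$, then $\tau^d$ induces a $k$-automorphism of the finite extension $R/x$ of $k$.
It has finite order, so $x$ contains $f^{q^e}-f$ for some $e\geq1$ and all $f\in\ol$.
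For example, if $R=\fq(t)[\theta]$, the point $x=(t-\theta)$ is moving, with $\sigma^jx=(t^{q^j}-\theta)$ and $\sigma^{-j}x=(t-\theta^{q^j})$ for $j\geq0$.

A \emph{cut} is a finite, possibly empty, union $T$ of sets $\{x,\sigma x,\sigma^2x,\dots\}$ with $x$ moving.
Given an $R$-lattice $M$, we say that a monomial $B\tau^j$ is \emph{integral at $x$} if $B\tau^j(M_{\sigma^jx})\subseteq M_x$.
This holds for all but finitely many $x$.
Let $\cA=\cA(M,T)$ be the set of sums $\sum_jB_j\tau^j\in M_n(L_k)\{\tau\}$ such that, for all $j$ and $x$,
\begin{equation}\label{eqn-model}
B_j\tau^j\ \text{is integral at }x,\ \text{unless}\ x\notin T\ \text{and}\ \sigma^jx\in T.
\end{equation}
Because $\sigma T\subseteq T$, this is a graded $k$-algebra containing $R$.
It acts on $M/\m M=\prod_{x\mid\m}M_x/\m M_x$ for every maximal ideal $\m$ of $\ol$.

\begin{defi}
A \emph{model} of $E$ is a pair $(M,T)$ such that $\phi(A_k)\subseteq\cA(M,T)$.
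It is \emph{integral} if $T=\emptyset$.
\end{defi}

\begin{prop}\label{prop-model}
Every Anderson module over $L_k$ has a model.
If its coefficients have no pole at a constant point, there is a model with $M_x=R_x^n$ for all constant $x$.
\end{prop}
\begin{proof}
It is enough to achieve \eqref{eqn-model} for the finitely many monomials of $\phi_{a_1},\dots,\phi_{a_m}$.
The matrices $\partial_{a_i}$ commute and are integral over $R$, so $M=R[\partial(A)]R^n$ is an $R$-lattice.
It makes the monomials of degree $0$ integral everywhere.
Replacing $M$ by $fM$ for a sufficiently divisible $f\in\ol$, we make the others integral at all constant points.
Under the hypothesis of the second assertion, we can take $f=1$.

Let $\Sigma$ be the finite set of moving points at which one of the monomials is not integral, and put $T=\bigcup_{j\geq1}\sigma^j\Sigma$.
If $j\geq1$ and $\sigma^jx\notin T$, then $x\notin\Sigma$.
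So it remains to obtain integrality at the points of $T$, by changing $M$ only on $T$.
Let $T_0$ be the finite set of $x\in T$ such that $\sigma^jx\in\Sigma$ for some $j\geq0$.
Go through $T_0$ so that $\sigma x$ is treated before $x$, and at each step replace $M_x$ by $x^{-e}M_x$ with $e$ large.
This gives integrality on $T_0$, and does not affect the conditions on $T\setminus T_0$.
\end{proof}

\subsection{The class formula}\label{sec-cnf}

Fix a model $(M,T)$ of $E$, and put
\[ M_T:=\prod_{x\in T}M_x,\qquad \cP:=\bigoplus_{x\ \mathrm{moving},\ x\notin T}L_x^n/M_x,\qquad W:=M_T\times\cP. \]
We give $M_T$ the product topology; its open subspaces have finite co-dimension.
An element $\psi=\sum B_j\tau^j$ of $M_n(L_k)\{\tau\}$ acts on the restricted product of the $L_x^n$, for $x$ moving, by
\[ (\psi v)_x=\sum_jB_j\tau^j(v_{\sigma^jx}). \]
By \eqref{eqn-model}, this induces an action of $\cA$ on the subquotient $W$, of the form
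\[ \psi(w,u)=(\psi w,\ \psi u+\delta_\psi w). \]
Only the finitely many pairs $(x,j)$ with $x\notin T$, $\sigma^jx\in T$ and $B_j\neq0$ contribute to $\delta_\psi\colon M_T\to\cP$.
So this map has open kernel and finite rank.
Through $\phi$, we view $W$ and its submodule $\cP$ as $A_k$-modules.

Let $M^\sharp$ be the $\cA$-module of those $f\in L_k^n$ which lie in $M_x$ whenever $x$ is constant or in $T$.
Taking polar parts gives a surjection $\pol\colon M^\sharp\to\cP$ with kernel $M$.
The map $f\mapsto(f,\pol f)$ from $M^\sharp$ to $W$ is $\cA$-linear.
Finally, let $\cM\subseteq E(M^\sharp)$ be the $A_k$-module generated by $M$, and put $D:=\pol(\cM)$.

\begin{lem}
The space $D$ is the $A_k$-submodule of $\cP$ generated by the $\delta_{\phi_{a_i}}(M_T)$.
In particular, it is finitely generated.
\end{lem}
\begin{proof}
Let $D'$ be this submodule.
Then $M_T\times D'$ is a submodule of $W$, so $\pol^{-1}(D')$ is an $A_k$-module containing $M$, and $D\subseteq D'$.
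Conversely, $M$ is dense in $M_T$, so $\delta_{\phi_a}(M_T)=\pol(\phi_aM)\subseteq D$ for all $a$.
For $f\in\cM$ we then have $\phi_a(\pol f)=\pol(\phi_af)-\delta_{\phi_a}f\in D$.
Thus $D$ is a submodule, and it contains $D'$.
\end{proof}

Now $D$ is a lattice of $(M_T\times D,M_T)$.
By lemma \ref{lem-lattice}, we get an $A_k$-linear map, independent of the non-constant element $\theta\in A$:
\[ \lambda\colon\cM\longrightarrow D_\infty,\qquad \lambda(f):=\lambda_D(f,\pol f)=\lim_{N\to\infty}\theta^{-N}\otimes\pol(\phi_{\theta^N}f). \]
We call $\lambda(f)$ the \emph{canonical polar part} of $f$.
The \emph{module of units} and the \emph{class module} are
\[ U:=\exp_E^{-1}(\cM)\subseteq\lie(E)(\linf),\qquad H:=\frac{E(\linf)}{\cM+\exp_E(\lie(E)(\linf))}. \]

\begin{prop}\label{prop-units}
The space $H$ has finite dimension over $k$, and $U$ is a finitely generated projective $A_k$-module.
The map $u\mapsto(u,\lambda(\exp_Eu))$ induces an isomorphism
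\[ U_\infty\simeq\lie(E)(\linf)\oplus D_\infty=(\lie(E)(M)\oplus D)_\infty. \]
\end{prop}
\begin{proof}
Choose a ball $\cB\subseteq\linf^n$ with $\cB\cap M=0$, whose radius $\epsilon$ satisfies $\|e_j\|\epsilon^{q^j-1}\leq1/2$ for $j\geq1$.
Let $y_1,\dots,y_h$ be a basis of $\linf^n$ modulo $M+\cB$.
Define $\eta\colon A_k^h\to E(\linf)$ by $\eta(b)=\sum_i\phi_{b_i}y_i$.
It induces a surjection onto $H$, which is also a quotient of $\linf^n/(M+\cB)$.

Consider the $\cA$-module
\[ Q:=(\linf^n\times W)/M^\sharp. \]
As $\pol$ is surjective, the underlying space is $(\linf^n\times M_T)/M$.
It contains $\cB\times M_T$ with co-dimension $h$.
Put
\[ G:=\lie(E)(\linf)\times A_k^h\times(M_T\times D),\qquad C_0:=\cB\times0\times(M_T\times0). \]
The map $G\to Q$ sending $(y,b,w,u)$ to the class of $(\exp_Ey+\eta b,w,u)$ is $A_k$-linear, where $A_k$ acts on $Q$ through $\phi$.
It maps $C_0$ bijectively onto $\cB\times M_T$, and it is surjective.
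Hence its kernel $\Gamma_2$ is a lattice of $(G,C_0)$.
So is
\[ \Gamma_1:=\lie(E)(M)\times A_k^h\times(0\times D), \]
and both $G/(\Gamma_i+C_0)$ have dimension $h$.
By uniqueness, $\lambda_{\Gamma_1}(y,b,w,u)=(y,b,\lambda_D(w,u))$.
By lemma \ref{lem-lattice}, $\Gamma_2$ is finitely generated and this map induces $\Gamma_{2,\infty}\simeq\Gamma_{1,\infty}$.

Since $\cM=\pol^{-1}(D)$, the elements of $\Gamma_2$ are the $(y,b,f,\pol f)$ with $f=\exp_Ey+\eta b\in\cM$.
This gives an exact sequence
\[ 0\longrightarrow U\longrightarrow\Gamma_2\longrightarrow A_k^h\longrightarrow H\longrightarrow0. \]
The proposition follows, $U$ being torsion-free.
\end{proof}

The same exact sequence shows that
\begin{equation}\label{eqn-gamma}
[\Gamma_1:\Gamma_2]_{A_k}=[\lie(E)(M)\oplus D:U]_{A_k}\,[H]_{A_k}.
\end{equation}
We can now state the main result.

\begin{thm}\label{thm-cnf}
Let $E$ be any Anderson module over $L_k$, and let $(M,T)$ be any model of $E$.
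For each maximal ideal $\m$ of $\ol$, there is a unique $1$-unit $\varepsilon_\m$ which generates the fractional ideal
\[ [\lie(E)(M/\m M)]_{A_k}\,[E(M/\m M)]_{A_k}^{-1}. \]
The product $L(E/M):=\prod_\m\varepsilon_\m$ converges in $\kinf$ to a $1$-unit, and
\[ L(E/M)\cdot A_k=[\lie(E)(M)\oplus D:U]_{A_k}\,[H]_{A_k}. \]
\end{thm}

For an integral model, we have $\cM=M$ and $D=0$, so that $U$ and $H$ are Taelman's modules.
In general, the rank of $U$ exceeds $n[L:K]$ by the rank of $D$.

\section{Proof of the class formula}

We keep the notation of section \ref{sec-cnf}.

\subsection{Nuclear operators and determinants}\label{sec-det}

Let $Z$ be a central indeterminate.
If the coefficients of a series of operators $\Phi=\sum\varphi_iZ^i$ have finite rank, then $\det(1+\Phi)\in k[[Z]]$ is defined.
Modulo $Z^N$, it is computed on any finite dimensional space containing the images of $\varphi_0,\dots,\varphi_{N-1}$.
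It is multiplicative, and
\begin{equation}\label{eqn-sylvester}
\det(1+\Phi\Psi)=\det(1+\Psi\Phi)
\end{equation}
for any series of operators $\Psi$, even when $\Phi$ and $\Psi$ go back and forth between two different spaces.
In particular, it is invariant under conjugation.

Let $V$ be a complete ultrametric normed $k$-vector space whose open subspaces have finite co-dimension; its norm is then bounded.
An endomorphism $v$ of $M_T$ is \emph{triangular} (resp.\ \emph{strictly triangular}) if it is continuous and each $(vw)_x$ depends only on the $w_{\sigma^jx}$ with $j\geq0$ (resp.\ $j\geq1$).
We consider the following sets of endomorphisms of $V\times M_T$.
\begin{itemize}
\item $\cF$ consists of those with open kernel. They have finite rank.
\item $\cE$ consists of those congruent modulo $\cF$ to some $u\times v$, with $u$ bounded and $v$ triangular.
\item $\cI$ consists of those congruent modulo $\cF$ to some $u\times v$, with $\|uy\|=o(\|y\|)$ as $y\to0$ and $v$ strictly triangular. We call them \emph{nuclear}.
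\item $\cN$ consists of the $u\times v$ as in the previous item which satisfy $\|u\|<1$.
\end{itemize}
Then $\cE$ is an algebra, $\cF\subseteq\cI$ are two-sided ideals, and $\cN$ is stable under sums and products.
The projection of $V$ onto a ball, along any complement, has norm at most $1$ and is congruent to the identity.
Composing with it, we see that every nuclear operator is congruent to some $u\times v\in\cN$ with $\|u\|$ as small as we wish.
For $\Psi\in1+Z\cI[[Z]]$, we may thus choose $\Psi_0\in1+Z\cN[[Z]]$ congruent to $\Psi$ modulo $\cF$, and put
\[ \Det\Psi:=\det(\Psi\Psi_0^{-1}). \]

\begin{lem}\label{lem-det}\
\begin{enumerate}
\item $\Det\Psi$ depends neither on $\Psi_0$ nor on the norm in its equivalence class. It is multiplicative, and modulo $Z^N$ it depends only on $\Psi$ modulo $Z^N$.
\item For $\psi\in\cI$, $b\in\cE$ and $i\geq1$, we have $\Det(1-b\psi Z^i)=\Det(1-\psi bZ^i)$.
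\item Let $b=b_V\times b_T$ with $b_V$ bounded and $b_T$ triangular. Let $\gamma$ be an automorphism congruent modulo $\cF$ to $(1+u)\times1$, where $\|uy\|=o(\|y\|)$. Then
\[ \Det\big((1-\gamma b\gamma^{-1}Z)(1-bZ)^{-1}\big)=1. \]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take finitely many elements $u\times v$ of $\cN\cap\cF$.
We claim that all long enough products of them vanish.
A long product of the $u$'s has small norm, so it maps $V$ into their common kernel.
The $v$'s depend only on the coordinates in a finite set $T_1\subseteq T$, while a product of $l$ of them depends only on the coordinates in $\sigma^lT$.
These two sets are disjoint for large $l$, whence the claim.
So these elements are simultaneously strictly triangularizable on the sum of their images, and $\det=1$ on $1+Z(\cN\cap\cF)[[Z]]$.
This gives the independence of $\Psi_0$.
For two equivalent norms, we can use the same $\Psi_0$.
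Multiplicativity follows from
\[ \Psi\Psi'(\Psi_0\Psi_0')^{-1}=\Psi(\Psi'\Psi_0'^{-1})\Psi^{-1}\cdot\Psi\Psi_0^{-1}, \]
and the last assertion is clear.

(2) Put $Y=Z^i$.
Choose $b_0\equiv b$ and $\psi_0\equiv\psi$ modulo $\cF$ with $b_0\psi_0$ and $\psi_0b_0$ in $\cN$, and let $f=\psi-\psi_0$.
By \eqref{eqn-sylvester},
\begin{align*}
\det\big((1-Yb\psi)(1-Yb\psi_0)^{-1}\big)&=\det\big(1-Ybf(1-Yb\psi_0)^{-1}\big)\\
&=\det\big(1-Yfb(1-Y\psi_0b)^{-1}\big)=\det\big((1-Y\psi b)(1-Y\psi_0b)^{-1}\big).
\end{align*}
The same computation allows us to replace $b$ by $b_0$, with $\psi_0$ fixed.
Multiplying the two identities gives the result.

(3) Fix $N$.
We may take $\|u\|$ as small as we wish.
Then $\gamma_0=(1+u)\times1$ is invertible, and $\gamma=\gamma_1\gamma_0$ with $\gamma_1\in1+\cF$.
With $\Psi=1-bZ$ and $\Psi'=\gamma_0\Psi\gamma_0^{-1}$, our series is
\[ (\gamma_1\cdot\Psi'\gamma_1^{-1}\Psi'^{-1})(\gamma_0\Psi\gamma_0^{-1}\Psi^{-1}). \]
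The first factor has determinant $\det\gamma_1\det\gamma_1^{-1}=1$.
The second lies in $1+Z\cI[[Z]]$, and its coefficients of $Z,\dots,Z^{N-1}$ are in $\cN$ if $\|u\|$ is small enough.
\end{proof}

\subsection{The trace formula}

Let $S$ be a finite set of maximal ideals of $\ol$, and let $\os\subseteq L$ be the ring of elements integral at the other maximal ideals.
Put $L_{k,S}:=\linf\times\prod_{\m\in S}L_{k,\m}$, $M_S:=\os M$ and $M_S^\sharp:=\os M^\sharp$.
Let $\cA_S$ be the algebra defined by \eqref{eqn-model} at the points which do not lie over $S$.
It contains $\cA$ and $\os$, and it acts on
\[ Q_S:=(L_{k,S}^n\times W)/M_S^\sharp=(L_{k,S}^n\times M_T)/M_S. \]
Note that $Q_\emptyset=Q$.

The space $V_S:=L_{k,S}^n/M_S$, with the quotient norm, is as in section \ref{sec-det}.
A linear section $V_S\to L_{k,S}^n$ which is the obvious one near $0$ identifies $Q_S$ with $V_S\times M_T$.
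Another choice conjugates operators by an element of $1+\cF$, which does not change $\Det$, as we saw in the last proof.
Since $\delta_\psi$ has open kernel, an element $\psi$ of $\cA_S$ acts near $0$ by $(y,w)\mapsto(\psi y,\psi w)$.
So it lies in $\cE$, and it is nuclear if it has no constant term.

\begin{prop}\label{prop-trace}
Let $\Psi=1+\sum_{i\geq1}\psi_iZ^i$, where the $\psi_i\in\cA$ have no constant term and have degree at most $r$ in $\tau$.
If $S$ contains all the maximal ideals of degree at most $rN$ over $\fq$, then
\[ \Det(\Psi\mid Q)\equiv\prod_{\m\in S}\det(\Psi\mid M/\m M)^{-1}\pmod{Z^N}. \]
\end{prop}
\begin{proof}
We first show that, for any $S$ and any $\m\notin S$,
\begin{equation}\label{eqn-local}
\Det(\Psi\mid Q_{S\cup\{\m\}})=\Det(\Psi\mid Q_S)\det(\Psi\mid M/\m M).
\end{equation}
Let $M_\m=\prod_{x\mid\m}M_x$.
Since $M_{S\cup\{\m\}}/M_S=L_{k,\m}^n/M_\m$, we have $Q_{S\cup\{\m\}}=(L_{k,S}^n\times M_\m\times M_T)/M_S$.
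So $M_\m$ is an $\cA$-submodule with quotient $Q_S$.
A section for $V_S$ gives identifications $V_{S\cup\{\m\}}=V_S\times M_\m$ and $Q_{S\cup\{\m\}}=Q_S\times M_\m$.
We give $M_\m$ its $\m$-adic norm.
Take for $\Psi_0$ the product of a choice for $Q_S$ and of the series on $M_\m$ equal to $\Psi$ on $\m M_\m$ and to $1$ on a complement.
This is allowed, because $\psi_i(\m^eM_\m)\subseteq\m^{qe}M_\m$.
Then $\Psi\Psi_0^{-1}$ preserves $\m M_\m\subseteq M_\m$, is the identity on $\m M_\m$, and induces $\Psi$ on $M/\m M$.
This proves \eqref{eqn-local}.

It remains to show that $\Det(\Psi\mid Q_S)\equiv1$ modulo $Z^N$ for $S$ as in the statement.
Here we follow \cite{And00,Tae12}.
Consider the group of series $1+\sum_{0<i<N}\chi_iZ^i$ modulo $Z^N$, where $\chi_i\in\cA_S$ has no constant term and degree at most $ri$.
It contains $\Psi$.
For $1\leq j\leq rN$, no residue field of $\os$ embeds in $\mathbb F_{q^j}$.
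So we can write $1=\sum_lg_l(f_l^{q^j}-f_l)$ with $f_l,g_l\in\os$, and then
\[ B\tau^j=\sum_l\big((g_lB\tau^j)f_l-f_l(g_lB\tau^j)\big). \]
By induction on the first non-zero coefficient, our group is generated by the elements
\[ (1-f\chi Z^i)(1-\chi fZ^i)^{-1}\equiv1+(\chi f-f\chi)Z^i\pmod{Z^{i+1}}, \]
where $f\in\os$ and $\chi\in\cA_S$ is a monomial of degree between $1$ and $ri$.
They have determinant $1$ by lemma \ref{lem-det}(2).
\end{proof}

\subsection{Ratio of co-volumes}

Fix a non-constant $\theta\in A$.
The next statement replaces \cite[theorem 4]{Tae12}.
It holds for any pair $(G,C_0)$ over $\Lambda=k$.

\begin{prop}\label{prop-covol}
Let $\Gamma_1$ and $\Gamma_2$ be finitely generated lattices of $(G,C_0)$ with a common complement $C\supseteq C_0$.
Let $\vartheta_i$ be the endomorphism of $C\simeq G/\Gamma_i$ induced by $\theta$.
Then $\vartheta_1-\vartheta_2$ has finite rank, and
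\[ [\Gamma_1:\Gamma_2]_{k[\theta]}=\det\big((1-\vartheta_2Z)(1-\vartheta_1Z)^{-1}\big)\big|_{Z=\theta^{-1}}. \]
\end{prop}
\begin{proof}
Write $\theta c=\delta c+\vartheta_1c$ with $\delta\colon C\to\Gamma_1$ of finite rank, and let $\mu_1$ be the action of $\theta$ on $\Gamma_1$.
The space $\Gamma_2$ is the graph of a $k$-linear map $g\colon\Gamma_1\to C$.
We identify it with $\Gamma_1$ by projection, and denote by $\mu_2$ the resulting action of $\theta$.
Then
\[ \mu_2=\mu_1+\delta g,\qquad g\mu_2=\vartheta_1g,\qquad \vartheta_2=\vartheta_1-g\delta. \]

Write $\Gamma_1$ as the sum of its torsion and a free $k[\theta]$-module.
Let $Y_l$ be the sum of the torsion and of the vectors of degree at most $l$.
Fix $l\geq1$ with $\delta(C)\subseteq Y_l$.
Each $\mu_i$ maps $Y_{l-1}$ into $Y_l$ and induces bijections $Y_j/Y_{j-1}\to Y_{j+1}/Y_j$ for $j\geq l$.
Therefore, if $X$ is an indeterminate acting as $\theta$, we have resolutions
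\[ 0\longrightarrow Y_{l-1}[X]\xrightarrow{\ X-\mu_i\ }Y_l[X]\longrightarrow\Gamma_i\longrightarrow0\qquad(i=1,2). \]
Indeed, they embed in the standard resolutions $X-\mu_i\colon\Gamma_1[X]\to\Gamma_1[X]$, and the quotients are filtered by acyclic complexes.

By \eqref{eqn-lambda}, the isomorphism $\Gamma_{2,\infty}\to\Gamma_{1,\infty}$ lifts to the endomorphism
\[ \ell=1+\delta(X-\vartheta_1)^{-1}g \]
of $Y_l((X^{-1}))$.
The relations above give $\ell(X-\mu_2)=X-\mu_2+\delta g=X-\mu_1$.
So $\ell$ and the identity of $Y_{l-1}((X^{-1}))$ form a morphism of resolutions, and the index is $\det\ell$.
By \eqref{eqn-sylvester}, this equals $\det(1+g\delta(X-\vartheta_1)^{-1})=\det((X-\vartheta_2)(X-\vartheta_1)^{-1})$.
\end{proof}

We return to the lattices $\Gamma_1$ and $\Gamma_2$ constructed in proposition \ref{prop-units}.

\begin{prop}\label{prop-theta}
If $\deg_\tau\phi_\theta\leq r$ and $S$ contains all the maximal ideals of degree at most $rN$, then
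\[ \prod_{\m\in S}\frac{[\lie(E)(M/\m M)]_{k[\theta]}}{[E(M/\m M)]_{k[\theta]}}\equiv[\Gamma_1:\Gamma_2]_{k[\theta]}\pmod{\theta^{-N}k[[\theta^{-1}]]}. \]
\end{prop}
\begin{proof}
Proposition \ref{prop-trace} applies to
\[ \Psi=(1-\phi_\theta Z)(1-\partial_\theta Z)^{-1}=1+\sum_{i\geq1}(\partial_\theta-\phi_\theta)\partial_\theta^{i-1}Z^i. \]
The factor at $\m$ in the statement is a ratio of characteristic polynomials, equal to $\det(\Psi\mid M/\m M)^{-1}$ at $Z=\theta^{-1}$.
So we must show that $\Det(\Psi\mid Q)$ takes the value $[\Gamma_1:\Gamma_2]_{k[\theta]}$ at $Z=\theta^{-1}$.

Identify $Q$ with $V\times M_T$, where $V=\linf^n/M$.
The images of $\Gamma_1$ and $\Gamma_2$ in $G/C_0$ have the same finite co-dimension.
So $\Gamma_1$ and $\Gamma_2$ have a common complement $C\supseteq C_0$.
On $G/\Gamma_1=V\times M_T$, the element $\theta$ acts by $b=\partial_\theta\times\phi_\theta$.
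On $G/\Gamma_2=Q$, it acts by $\phi_\theta$.
The bijection $\gamma\colon G/\Gamma_1\simeq C\simeq G/\Gamma_2$ is equal to $\exp_E\times1$ near $0$.
In particular, $\phi_\theta\gamma=\gamma b$ near $0$.
Put $b'=\partial_\theta\times\partial_\theta$, and write $\Psi$, acting on $Q$, as the product of the four series
\begin{gather*}
(1-\phi_\theta Z)(1-\gamma b\gamma^{-1}Z)^{-1},\qquad (1-\gamma b\gamma^{-1}Z)(1-bZ)^{-1},\\
(1-bZ)(1-b'Z)^{-1},\qquad (1-b'Z)(1-\partial_\theta Z)^{-1}.
\end{gather*}
The first lies in $1+Z\cF[[Z]]$, and its determinant gives $[\Gamma_1:\Gamma_2]_{k[\theta]}$ by proposition \ref{prop-covol}.
The second has determinant $1$ by lemma \ref{lem-det}(3).
So does the third, which lies in $1+Z\cN[[Z]]$.
The fourth lies in $1+Z\cF[[Z]]$, and it is the identity on $M_T$ and on $Q/M_T$, so it has determinant $1$ too.
\end{proof}

Together with \eqref{eqn-gamma}, this proves theorem \ref{thm-cnf} for $A=\fq[\theta]$.

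\subsection{Two rigidity lemmas}\label{sec-rigid}

Let $\bar k$ be an algebraic closure of $k$.
For a field $k'\supseteq k$, put
\[ \mathcal U(k'):=1+z\pi(k'[z]\otimes\finf)[[\pi]]. \]

\begin{lem}\label{lem-homotopy}
Let $\Gamma_1$ and $\Gamma_2$ be finitely generated $A_{k[z]}$-modules without $k[z]$-torsion, with an isomorphism $\Gamma_{2,\infty}\simeq\Gamma_{1,\infty}$.
For $c\in\bar k$, let $I(c)$ be the index over $A_{k(c)}$ of their specializations at $z=c$.
If $I(0)=A_k$, there is $\xi\in\mathcal U(k)$ such that $I(c)=\xi(c)A_{k(c)}$ for all $c$.
\end{lem}
\begin{proof}
The ring $A_k[z]$ is regular, so the $\Gamma_i$ have finite projective resolutions, and hence determinants \cite{KM76}.
These resolutions stay exact over the flat algebra $\kinf\langle z\rangle$.
They also stay exact after specialization, because there is no $k[z]$-torsion.
So the index is defined as an invertible $A_k[z]$-submodule $I$ of $\kinf\langle z\rangle$, and it specializes to $I(c)$.
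Since $\operatorname{Pic}A_k[z]=\operatorname{Pic}A_k$ and $I(0)=A_k$, the module $I$ has a generator $\xi$ with $\xi(0)=1$.
It is a unit of the Tate algebra, so all its other coefficients have norm less than $1$.
\end{proof}

\begin{lem}\label{lem-rigid}
Let $(\xi_i)$ be a net in $\mathcal U(\bar k)$.
Suppose that $\Nm_\theta(\xi_i)\to1$ in $\bar k[z][[\theta^{-1}]]$ for every $\theta\in A$ with $d\theta\neq0$.
Then $\xi_i\to1$ for the $\pi$-adic topology.
\end{lem}
\begin{proof}
We first show that $\omega_i:=d\xi_i/\xi_i$ tends to $0$, where $d$ is $\bar k[z]$-linear.
Let $X$ be the smooth projective curve of $K$ over $\bar k$, and let $\res$ be the sum of the residues at its points above $\infty$.
Residues commute with traces \cite[chapter II]{Ser88}, so $\res(\theta\omega_i)$ is the residue of $\theta\,d\Nm_\theta(\xi_i)/\Nm_\theta(\xi_i)$.
This vanishes once $\Nm_\theta(\xi_i)\equiv1$ modulo $\theta^{-2}$.
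The elements $\theta$ with $d\theta\neq0$ span $A$.
Hence, for a fixed $l$ and all large $i$, we have $\res(a\omega_i)=0$ for every $a\in H^0(X,\mathcal O(l\infty))$.

Fix such an $i$, with $l\geq2p\operatorname{genus}(X)$.
By Serre duality, for each $c\in\bar k$ there is a regular differential $\omega'$ on $X$ with $\omega_i(c)\equiv\omega'$ modulo $\pi^l$.
The Cartier operator $\mathcal C$ fixes the logarithmic differential $\omega_i(c)$.
So $\mathcal C\omega'-\omega'$ vanishes to order at least $\lfloor l/p\rfloor\geq2\operatorname{genus}(X)$ above $\infty$, and must be zero.
Now $\mathcal C$ has only finitely many fixed points on the finite dimensional space $H^0(X,\Omega^1)$.
Thus $\omega_i(c)$ modulo $\pi^l$ takes finitely many values.
It is polynomial in $c$ and vanishes at $c=0$, so it is zero.
This proves that $\omega_i\to0$.

Consequently, the sum of the terms of $\xi_i$ in which the exponent of $\pi$ is prime to $p$ tends to $0$.
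The remaining terms of $\xi_i(z^p)$ form a $p$-th power, since $\bar k\otimes\finf$ is perfect.
So $\xi_i(z^p)=\zeta_i^pu_i$ with $\zeta_i,u_i\in\mathcal U(\bar k)$ and $u_i\to1$.
Then $\Nm_\theta(\zeta_i)^p\to1$, so the net $(\zeta_i)$ satisfies the hypothesis of the lemma.
By induction on $e$, every such net is eventually congruent to $1$ modulo $\pi^{p^e}$.
\end{proof}

\subsection{Proof of theorem \ref{thm-cnf}}\label{sec-end}

As in \cite{AT17}, we deform $E$ by the morphism $\cA\to\cA[z]$ sending $\psi=\sum B_j\tau^j$ to $\psi(z)=\sum B_jz^j\tau^j$.
For $c\in\bar k$, this gives an Anderson module $E_c$ over $L_{k(c)}$.
It has the model formed by $k(c)\otimes_kM$ and the preimage of $T$.
We mark the objects attached to it with an index $c$.
We have $E_1=E$, while $E_0$ has $\phi=\partial$ and $\exp=1$.

Apply lemma \ref{lem-homotopy} to $(M/\m M)[z]$, with the two actions $\partial$ and $\phi(z)$.
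Both modules are killed by a monic polynomial in $\theta$ over $k[z]$, which is a unit of $\kinf\langle z\rangle$.
We obtain $\varepsilon_\m(z)\in\mathcal U(k)$ such that $\varepsilon_\m(c)$ generates the ratio of Fitting ideals at $\m$ for $E_c$.
Taking $c=1$ proves the first assertion of the theorem.

Next, we repeat the construction of proposition \ref{prop-units} over $\Lambda=k[z]$, with the same $\cB$ and $y_1,\dots,y_h$.
Let $D_z$ be the $A_\Lambda$-submodule of $\cP[z]$ generated by the finite dimensional spaces $\delta_{\phi_{a_i}(z)}(M_T)$.
Put
\begin{gather*}
G_z=\lie(E)(\linf)\langle z\rangle\times A_\Lambda^h\times(M_T[z]\times D_z),\qquad C_{0,z}=\cB\langle z\rangle\times0\times(M_T[z]\times0),\\
Q_z=(\linf^n\langle z\rangle\times W[z])/M^\sharp[z],\qquad \Gamma_{1,z}=\lie(E)(M)[z]\times A_\Lambda^h\times(0\times D_z).
\end{gather*}
The series $\sum e_jz^j\tau^j$ maps $\cB\langle z\rangle$ onto itself isometrically, and $\linf^n\langle z\rangle/(M[z]+\cB\langle z\rangle)$ is free over $\Lambda$ on the $y_i$.
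So we get a surjection $G_z\to Q_z$ as before.
Its kernel $\Gamma_{2,z}$ and $\Gamma_{1,z}$ are lattices of $(G_z,C_{0,z})$.
By lemma \ref{lem-lattice}, they are finitely generated and $(\Gamma_{2,z})_\infty\simeq(\Gamma_{1,z})_\infty$.
Neither these modules nor the quotients $G_z/\Gamma_{i,z}$ have $\Lambda$-torsion.

Let $c\in\bar k$.
The map $k(c)\otimes_\Lambda D_z\to D_c$ is surjective.
Its kernel $J$ is also the kernel of $k(c)\otimes_\Lambda G_z\to G_c$.
Since $G_z/\Gamma_{i,z}$ specializes to $G_c/\Gamma_{i,c}$, we get exact sequences
\[ 0\longrightarrow J\longrightarrow k(c)\otimes_\Lambda\Gamma_{i,z}\longrightarrow\Gamma_{i,c}\longrightarrow0\qquad(i=1,2). \]
The specialization of $\lambda_{\Gamma_{1,z}}$ induces the identity on $J_\infty$, and by uniqueness it induces $\lambda_{\Gamma_{1,c}}$ on $G_c$.
So the index of the specializations is $[\Gamma_{1,c}:\Gamma_{2,c}]$.
For $c=0$ we have $D_0=0$, $U_0=M$ and $H_0=0$, so this index is trivial by \eqref{eqn-gamma}.
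Lemma \ref{lem-homotopy} now gives $\xi\in\mathcal U(k)$ such that $\xi(c)$ generates $[\Gamma_{1,c}:\Gamma_{2,c}]$ for all $c$.

For a finite set $S$ of maximal ideals, put $\xi_S=\xi^{-1}\prod_{\m\in S}\varepsilon_\m(z)$.
Let $\theta\in A$ be non-constant.
By \eqref{eqn-norm} and proposition \ref{prop-theta} applied to $E_c$, we have $\Nm_\theta(\xi_S(c))\equiv1$ modulo $\theta^{-N}$ as soon as $S$ contains the ideals of degree at most $N\deg_\tau\phi_\theta$.
This bound does not depend on $c$, so $\Nm_\theta(\xi_S)\to1$.
By lemma \ref{lem-rigid}, $\xi_S\to1$.
Setting $z=1$, we find that $\prod_\m\varepsilon_\m$ converges to $\xi(1)$, which generates $[\Gamma_1:\Gamma_2]_{A_k}$.
In view of \eqref{eqn-gamma}, the theorem is proved. \qed

\section{Applications}

In this section, $A=\fq[\theta]$, $L=K$ and $k=k_s$, so that $R=k_s[\theta]$.

\subsection{Pellarin's \texorpdfstring{$L$}{L}-functions with integer exponents}

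Let $m_1,\dots,m_s\in\mathbb Z$ and $\alpha=\prod_i(t_i-\theta)^{m_i}$.
Following \cite[section 4]{Dem22}, we define $E_\alpha$ by $\phi_\theta=\partial_\theta+N_\alpha\tau$, that is,
\[ \phi_\theta(y_1,\dots,y_n)=(\theta y_1+y_2,\ \dots,\ \theta y_{n-1}+y_n,\ \theta y_n+\alpha\tau(y_1)). \]
Let $\mathbf e$ be the last vector of the standard basis.
The first coordinate of $(X-\partial_\theta)^{-1}\mathbf e$ is $(X-\theta)^{-n}$.
The function $\alpha$ is a unit at every constant point.
So, for a monic prime $P$ of $A$, we get
\[ \frac{\det(X-\phi_\theta\mid(R/PR)^n)}{\det(X-\partial_\theta\mid(R/PR)^n)}=\det\Big(1-\frac{\alpha}{(X-\theta)^n}\tau\ \Big|\ R/PR\Big)=1-\frac{\prod_iP(t_i)^{m_i}}{P(X)^n}. \]
Thus $L(E_\alpha/M)$ is the series \eqref{eqn-pellarin} whenever $M$ agrees with $R^n$ at the constant points.

\begin{thm}\label{thm-pellarin}
Let $s_-$ be the number of negative $m_i$.
\begin{enumerate}
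\item For every model of $E_\alpha$, the module $D$ has rank at least $s_-$.
\item There is a model, agreeing with $R^n$ at the constant points, for which $D$ is free of rank $s_-$. For this model, $U$ is free of rank $n+s_-$, and
\[ L(\chi_{t_1}^{m_1}\cdots\chi_{t_s}^{m_s},n)=[\lie(E_\alpha)(M)\oplus D:U]_{k_s[\theta]}\,[H]_{k_s[\theta]}. \]
\end{enumerate}
\end{thm}
\begin{proof}
For $j\in\mathbb Z$, let $x_{i,j}$ be the image of the point $(t_i-\theta)$ under $\sigma^j$.
The orbits of $x_{1,0},\dots,x_{s,0}$ are distinct.
The action of $\cA$ on $W$ respects the decomposition into orbits, so $D$ is the direct sum of its parts supported on the various orbits.
Let $D_i$ be the part supported on the orbit of $x_{i,0}$.

(1) It suffices to show that $D_i$ has infinite dimension over $k$ when $m_i<0$.
Suppose not.
Then $\cM\subseteq R_x^n$ for all but finitely many $x$ in this orbit.
Choose $l\geq1$ such that $M_y=R_y^n$ for $y=x_{i,l}$.
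Let $w$ be the family equal to $\mathbf e$ at $y$ and to $0$ elsewhere.
Approximating $w$ by elements of $M$, we see that, for all large $d$ and all $N$, the component of $\phi_\theta^Nw$ at $\sigma^{-d}y$ has no pole.
But the component of $\sum_NX^{-N-1}\phi_\theta^Nw$ at this point is $((X-\partial_\theta)^{-1}N_\alpha\tau)^d(X-\partial_\theta)^{-1}\mathbf e$, whose first coordinate is
\[ \frac{\alpha\,\tau(\alpha)\cdots\tau^{d-1}(\alpha)}{\prod_{j=0}^d(X-\theta^{q^j})^n}. \]
For $d\geq l$, the numerator has a pole at $\sigma^{-d}y=(t_i-\theta^{q^{d-l}})$.
This is a contradiction.

(2) Choose $e\geq1$ with $q^e\geq|m_i|$ for all $i$, and put
\[ g=\prod_{m_i<0}\ \prod_{j=1}^e(t_i^{q^j}-\theta)^{\lceil|m_i|/q^j\rceil},\qquad M=gR^n,\qquad T=\{x_{i,j}\mid m_i<0,\ j>e\}. \]
We have $\tau(t_i^{q^j}-\theta)=(t_i^{q^{j-1}}-\theta)^q$ and $q\lceil|m_i|/q^j\rceil\geq\lceil|m_i|/q^{j-1}\rceil$.
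So the only poles of $\alpha\tau(g)/g$ at points of $R$ are simple poles at the $x_{i,e}$ with $m_i<0$.
Hence $(M,T)$ is a model.
Moreover, $D$ is the sum of the $D_i$ with $m_i<0$, and each of them is generated by the polar part of $\mathbf e$ at $x_{i,e}$.
Being cyclic and of infinite dimension, it is free of rank one.
The formula is theorem \ref{thm-cnf}.
\end{proof}

The next result shows that these values cannot be reached through integral modules.

\begin{prop}\label{prop-transc}
Let $\mathcal K\subseteq k_s((\theta^{-1}))$ be the union of the rings $\fq[t_1,\dots,t_s,g^{-1}]((\theta^{-1}))$, for $g$ a non-zero polynomial in $t_1,\dots,t_s$.
Then $\mathcal K$ is a field.
It contains the $L$-value of every Anderson $k_s[\theta]$-module with coefficients in $k_s\otimes\mathcal O_{L'}$, for every finite extension $L'$ of $K$.
If some $m_i$ is negative, the series \eqref{eqn-pellarin} is transcendental over $\mathcal K$.
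\end{prop}
\begin{proof}
A non-zero element becomes invertible once we enlarge $g$ to invert its leading coefficient, so $\mathcal K$ is a field.
For a module as in the statement, $\phi_\theta$ has coefficients in $\fq[t_1,\dots,t_s,g^{-1}]\otimes\mathcal O_{L'}$ for some $g$.
Then all the Euler factors, and their product, lie in $\fq[t_1,\dots,t_s,g^{-1}][[\theta^{-1}]]$.

The valuation ring of $\mathcal K$ is a filtered union of $\theta^{-1}$-adically complete rings, so it is henselian.
Hence $\mathcal K$ is separably closed in its completion $k_s((\theta^{-1}))$.
Moreover, $f^p\in\mathcal K$ implies $f\in\mathcal K$, because $\fq[t_1,\dots,t_s,g^{-1}]$ is normal.
So it suffices to show that \eqref{eqn-pellarin} is not in $\mathcal K$.
Suppose that $m_i<0$, and let $P$ be a monic prime of degree $d$.
Only polynomials $a$ of degree at most $d$ contribute to the coefficient of $\theta^{-nd}$.
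Among them, exactly $a=P$ gives a pole along $P(t_i)=0$.
So every $P(t_i)$ divides the denominator of some coefficient.
\end{proof}

\begin{rem}
The $P$-adic $L$-value of \cite{Luc25} has no direct counterpart when some $m_i$ is negative.
For $d>\deg P$, consider the part of \eqref{eqn-pellarin} where $a$ has degree $d$ and is prime to $P$.
Its reduction modulo $P$ has a pole along $P'(t_i)=0$ for each prime $P'$ of degree $d$.
So its $P$-adic Gauss norm is $1$, and the sum over $d$ diverges.
\end{rem}

\subsection{An explicit formula}

We now take $n=1$ and exponents $\pm1$.
It is convenient to rename the variables, so that $k=\fq(t_1,\dots,t_s,t'_1,\dots,t'_r)$, and to put $t_0=\theta$.
Let $\beta(Y)=\prod_{i=1}^r(t'_i-Y)$ and $\gamma(Y)=\prod_{i=1}^s(t_i-Y)$.
Define
\[ \ell_j(Y):=\sum_{d\geq0}Y^{jq^d}\prod_{e=1}^d\frac{\beta(Y^{q^{e-1}})}{(\theta-Y^{q^e})\,\gamma(Y^{q^e})}. \]

\begin{thm}\label{thm-explicit}
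If $r\leq s+q-1$, the series $\ell_j(t_i)$ converge in $k((\theta^{-1}))$ for $0\leq i,j\leq s$, and
\[ \sum_{a\ \mathrm{monic}}\frac{a(t'_1)\cdots a(t'_r)}{a(t_0)a(t_1)\cdots a(t_s)}=\frac{\det(\ell_j(t_i))_{0\leq i,j\leq s}}{\prod_{0\leq i<j\leq s}(t_j-t_i)}. \]
\end{thm}

For $s=0$, this is a known expression for Pellarin's values as Carlitz logarithms; see \cite{Per14,APT16}.

\begin{proof}
Let $\alpha=\beta(\theta)/\gamma(\theta)$.
We use the model $M=R$, $T=\{x_{i,j}\mid1\leq i\leq s,\ j\geq1\}$ of $E_\alpha$, with $x_{i,j}$ as in the proof of theorem \ref{thm-pellarin}.
Let $\epsilon_i$ be the polar part of $1/\gamma(\theta)$ at $x_{i,0}$.
Then
\[ \delta_{\phi_\theta}(w)=\sum_{i=1}^s\beta(t_i)\,w(t_i^q)\,\epsilon_i, \]
where $w(t_i^q)$ is the value of $w$ at $x_{i,1}$.
As in that proof, $D$ is free on $\epsilon_1,\dots,\epsilon_s$.
In particular, $\cM$ contains $f_j:=\theta^j/\gamma(\theta)$ for $0\leq j\leq s$.

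The coefficients of $\tau^d$ in $\exp_{E_\alpha}$ and in its inverse series $\log$ are
\[ \frac{\alpha\,\tau(\alpha)\cdots\tau^{d-1}(\alpha)}{\prod_{e=0}^{d-1}(\theta^{q^d}-\theta^{q^e})}\qquad\text{and}\qquad\frac{\alpha\,\tau(\alpha)\cdots\tau^{d-1}(\alpha)}{\prod_{e=1}^d(\theta-\theta^{q^e})}. \]
Since $\deg_\theta\alpha\leq q-1$, their degrees are negative for $d\geq1$ and tend to $-\infty$.
So the two series define inverse bijections of $k[[\theta^{-1}]]$, both congruent to the identity modulo $\theta^{-1}$.
Hence $H=0$, and $U$ contains the elements
\[ u_j:=\log f_j=\ell_j(\theta)/\gamma(\theta)\qquad(0\leq j\leq s). \]

To compute $\lambda(f_j)$, we write elements of $L_k$ as functions of $Y$, and keep the letter $\theta$ for the scalar.
Expanding $(\theta-Y-\alpha(Y)\tau)^{-1}$ in powers of $\tau$, we get
\[ \sum_{N\geq0}\theta^{-N-1}(\phi_\theta^Nf_j)(Y)=\frac{\ell_j(Y)}{(\theta-Y)\gamma(Y)}. \]
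We also have $\pol f_j=\sum_it_i^j\epsilon_i$.
By \eqref{eqn-lambda}, the coefficient of $\epsilon_i$ in $\lambda(f_j)$ is therefore
\[ t_i^j+\frac{\beta(t_i)\,\ell_j(t_i^q)}{(\theta-t_i^q)\gamma(t_i^q)}=\ell_j(t_i). \]

So the determinant of $u_0,\dots,u_s$ in the basis $1,\epsilon_1,\dots,\epsilon_s$ is $\Delta=\gamma(\theta)^{-1}\det(\ell_j(t_i))$.
Modulo $\theta^{-1}$, we have $u_j\equiv0$ for $j<s$, $u_s\equiv(-1)^s$, and $\ell_j(t_i)\equiv t_i^j$ for $i\geq1$.
Thus $\Delta\equiv v$, where $v=\prod_{1\leq i<j\leq s}(t_j-t_i)\in k^\times$.
By theorem \ref{thm-cnf}, the $1$-unit $\Delta/v$ is the product of the $1$-unit $L(E_\alpha/R)$ and of the monic polynomial $[U/\sum_jA_ku_j]_{k[\theta]}$.
This polynomial is therefore $1$.
We conclude by noting that $\gamma(\theta)v=\prod_{0\leq i<j\leq s}(t_j-t_i)$.
\end{proof}

\end{document}
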